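\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\Mpl}{M_{\rm Pl}}

\title{Proving Refined Distance Conjectures in Five Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rudelius has proposed two refinements of the Distance Conjecture that bound the lightest tower, in Planck units, throughout moduli space. In five dimensions he checked them for two Calabi-Yau threefolds with one vector multiplet each. We treat any number of vector multiplets and any number of flops. For M-theory on an arbitrary Calabi-Yau threefold, we prove that the BPS mass at distance $d$ from its attractor point exceeds its minimum by a factor between $\cosh^{2/3}(\sqrt3\,d/2)$ and $\cosh^{4/3}(\sqrt3\,d/2)$. Both bounds are sharp. With the usual identification of towers of wrapped M2-branes, this proves the refined Distance Conjecture on vector multiplet moduli space, with rate $1/\sqrt3$ and a delay of at most $(2/\sqrt3)\log2\approx0.8$ Planck units. We then deduce both of Rudelius's bounds, at the same rate, for threefolds obeying the Kawamata-Morrison cone conjecture. Their coefficients are bounded in terms of a single intersection number, with no further dependence on $h^{1,1}$.
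\end{abstract}

\section{Introduction}

The Distance Conjecture \cite{OV} is best understood where it is least useful. It predicts exponentially light towers of particles at infinite distance in moduli space, while applications involve field ranges of a few Planck units. The refined Distance Conjecture \cite{BP,KP} is meant to close this gap. It asks that the exponential decay set in within an order-one distance, wherever one starts.

Rudelius \cite{R} observed that even this is not enough, because a tower can decay exponentially over a long distance and remain far above the Planck scale. He proposed two absolute bounds, the second of which is close to earlier proposals in \cite{HHW}.

\begin{conjecture}[\cite{R}]
At every point of moduli space, one of the towers that satisfy the Distance Conjecture in some infinite-distance limit has mass scale at most $c_1\Mpl$.
\end{conjecture}

\begin{conjecture}[\cite{R}]
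Every path from $p$ to $p'$ contains a point with a tower of mass scale at most
\begin{equation}
c_2\,\Mpl\exp\left(-\lambda\,\|p-p'\|/2\right),
\end{equation}
where $\|p-p'\|$ is the shortest distance between the endpoints, after dividing by dualities.
\end{conjecture}

Here $c_1$, $c_2$ and $\lambda$ are expected to be of order one. The string theory evidence in \cite{R} consists of ten-dimensional and toroidal examples, and of the vector multiplet moduli spaces of M-theory on two Calabi-Yau threefolds with $h^{1,1}=2$. General threefolds were left as an open problem.

Much is now known about the asymptotic regions of these five-dimensional moduli spaces. Their infinite-distance limits have been classified, and the decay rates there are at least $1/\sqrt3$ \cite{LLW,HR,EHKQR,KLW,CKLW}. In the interior, there are pointwise relations between gradients of masses and tensions \cite{Pattern}. There are also distance bounds built from divisor volumes, which hold across flops and control the growth of the volume of moduli space \cite{Growth}. The refined Distance Conjecture itself has mostly been tested one family at a time, in various dimensions \cite{BKSW,Klaewer,FMV}. We are not aware of an earlier result that forces a tower to become light over a finite distance on every threefold.

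In this note we prove such a result. As in \cite{R}, we hold the hypermultiplets fixed and consider BPS towers of wrapped M2-branes. Let $\hM$ be the unit-volume slice of the extended K\"ahler cone, with distance $d$ in Planck units, and let $\cM$ be its quotient by dualities. We write $m_q(p)$ for the BPS mass of the charge $q$ at the point $p$.

\begin{theorem}\label{T1}
Let $X$ be any Calabi-Yau threefold and let $p,p_0\in\hM$. Let $q=J^2$, where $J$ is the K\"ahler class at $p$, so that $p$ is the attractor point of $q$. Then, with $d=d(p,p_0)$,
\begin{equation}\label{main}
\cosh^{2/3}\Big(\frac{\sqrt3}{2}d\Big)\;\le\;\frac{m_q(p_0)}{m_q(p)}\;\le\;\cosh^{4/3}\Big(\frac{\sqrt3}{2}d\Big).
\end{equation}
Neither bound can be improved at any value of $d$.
\end{theorem}

The lower bound gives the refined Distance Conjecture with constants that do not depend on $X$.

\begin{corollary}
For any $p,p_0\in\hM$ there is an integral charge $q$, the square of a very ample divisor in some phase, such that
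\begin{equation}\label{RDC}
m_q(p)\le m_q(p_0)\exp\Big(-\frac{d-d_*}{\sqrt3}\Big),\qquad d_*=\frac{2\log 2}{\sqrt3}\approx0.80 .
\end{equation}
\end{corollary}

This is still a relative bound, so the objection of \cite{R} applies to it. To answer that objection we draw the tower from a fixed finite list. Call a finite set $\cT$ of nonzero integral movable curve classes \emph{complete} if every point of $\cM$ has a representative $J$ for which $J^2$ is a nonnegative combination of elements of $\cT$. Define
\begin{equation}
\mu(p_0)=\max_{q\in\cT}\frac{m_q(p_0)}{\Mpl},\qquad \mu=\inf_{p_0\in\hM}\mu(p_0).
\end{equation}

\begin{theorem}\label{T2}
Let $\cT$ be complete and fix $p_0$. At every $p\in\cM$, one of the towers in $\cT$ has mass scale
\begin{equation}\label{abs}
m(p)\le\frac{\mu(p_0)\,\Mpl}{\cosh^{2/3}\big(\tfrac{\sqrt3}{2}\|p-p_0\|\big)} .
\end{equation}
Consequently Conjecture 2 holds with $\lambda=1/\sqrt3$ and $c_2=2^{2/3}\mu$, and the light tower occurs at an endpoint of the path. If every tower in $\cT$ satisfies the Distance Conjecture in some limit, Conjecture 1 holds with $c_1=\mu$.
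\end{theorem}

\begin{theorem}\label{T3}
Suppose that $X$ obeys the Kawamata-Morrison cone conjecture. Then it has a complete set with
\begin{equation}\label{kappa}
\mu\le 3\,(2\pi^2\kappa^2)^{1/3},
\end{equation}
where $\kappa$ is the largest triple intersection number among the generators of a fundamental region, as defined in \eqref{kdef}. If $\cM$ has infinite diameter, Conjecture 1 holds with $c_1=\kappa\mu$.
\end{theorem}

If $\cM$ has finite diameter, it has no infinite-distance limit to which Conjecture 1 could refer. The bound \eqref{abs} holds in that case too.

We build on several earlier ideas. Straight lines in the extended K\"ahler cone were used to study infinite-distance limits in \cite{HR,EHKQR}. Related comparisons between Riemannian and Hilbert distances on convex domains appear in \cite{Hildebrand}. The link between the cone conjecture and the Distance Conjecture was pointed out in \cite{BCLR}; see also \cite{Talk}. The ratio in \eqref{main} can be read as a divisor volume, so the upper bound is a sharp estimate of the kind used in \cite{Growth}. The main new ingredient is the lower bound.

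The rest of this note is organized as follows. Section \ref{ANY} proves Theorem \ref{T1} and its corollary. Section \ref{CONE} proves Theorems \ref{T2} and \ref{T3}. Section \ref{EX} evaluates the constants in examples, and Section \ref{DISC} discusses what remains open.

\section{M-theory on an Arbitrary Calabi-Yau Threefold}\label{ANY}

\subsection{Moduli space and towers}\label{setup}

Let $X$ be a smooth projective threefold with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$. Its \emph{phases} are the threefolds obtained from it by flops. They are smooth \cite{Kollar}, and their divisor classes are naturally identified. The extended K\"ahler cone $\cK$ is the interior of the cone of movable divisors. We need three standard facts; see \cite{AHR} for a physics review.

\begin{enumerate}
\item[(a)] $\cK$ is an open convex cone. The nef cones of the phases divide it into chambers, and this decomposition is locally finite and polyhedral \cite{Kawamata}.
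\item[(b)] On crossing a wall from $\beta\cdot J>0$ to $\beta\cdot J<0$, where $\beta$ is the flopped curve class, the intersection form changes by \cite{Witten,Wilson}
\begin{equation}\label{flop}
ABC\;\longrightarrow\;ABC-N(\beta\cdot A)(\beta\cdot B)(\beta\cdot C),\qquad N>0 .
\end{equation}
\item[(c)] Write $(ABC)_J$ for the intersection form of a phase containing $J\in\cK$. Then $V(J)=(J^3)_J$ is positive, and the bilinear form $(JAB)_J$ has signature $(1,h^{1,1}-1)$. This is the Hodge index theorem, or equivalently the positivity of the gauge kinetic matrix.
\end{enumerate}

By \eqref{flop}, $(JAB)_J$ is well defined and continuous in $J$ even on walls, so $V$ is twice continuously differentiable. We define the curve class $q_J=J^2$ by $q_J\cdot A=(J^2A)_J$.

The space $\hM$ is the slice $V=1$ of $\cK$. We normalize scalars as in \cite{R}, with Lagrangian $\frac12\mathcal R-\frac12(\partial\phi)^2$ in Planck units. Tangent vectors at $J\in\hM$ obey $q_J\cdot\delta=0$, and the metric is \cite{AHR}
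\begin{equation}\label{metric}
g(\delta,\delta)=-3\,(J\delta\delta)_J .
\end{equation}
Consider a line $J+xD$ in $\cK$, and project it radially to $\hM$. Inserting the projection of $D$ into \eqref{metric} gives
\begin{equation}\label{speed}
\Big(\frac{ds}{dx}\Big)^2=\frac13\Big(\frac{V'}{V}\Big)^2-\frac{V''}{2V}=-\frac32\,\frac{W''}{W},\qquad W=V^{1/3}.
\end{equation}
Thus $W$ is concave on $\cK$, and strictly so along lines that miss the origin. Since $W$ is homogeneous of degree one, concavity gives
\begin{equation}\label{pos}
q_J\cdot J_0=\nabla W(J)\cdot J_0\ge W(J_0)=1\qquad\text{for } J,J_0\in\hM .
\end{equation}
The birational automorphisms of $X$ act on $\hM$ by a group $\Gamma$ of isometries, which is gauged \cite{BCLR}. We set $\cM=\hM/\Gamma$. Then $\|p-p_0\|\le d(p,p_0)$ for any choice of representatives.

A BPS particle of charge $q$ has mass \cite{AHR}
\begin{equation}\label{mass}
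m_q=(12\pi^2)^{1/3}\,\Mpl\,\frac{q\cdot J}{V(J)^{1/3}} .
\end{equation}
By \eqref{pos}, the mass of $q_J$ is smallest at $J$. This is the attractor mechanism \cite{Chou}.

Let $\cC$ be the cone of movable curves, which is dual to the cone of effective divisors. It contains the product of any two divisors that are nef in the same phase, and it is the closure of the cone of BPS black hole charges \cite{AHR}. Our one physical input is the following identification: \emph{for integral $q\in\cC$, M2-branes of charge $q,2q,3q,\dots$ form a tower with mass scale $m_q$.} This is how the five-dimensional towers of \cite{R} are defined. It is the lattice form of the Weak Gravity Conjecture for these charges, and has been tested in \cite{AHR,GHMMR,VWX}.

The charges we construct in the Corollary and in Theorem \ref{T3} are intersections of basepoint-free divisors. By Bertini's theorem, all their multiples are represented by smooth holomorphic curves. If only every $k$-th multiple supported a particle, the absolute bounds would be multiplied by $k$, while \eqref{main} and \eqref{RDC} would be unchanged.

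\subsection{Crossing flops}

Flops enter the proofs only through the following consequence of the sign in \eqref{flop}.

\begin{lemma}
For all $J,J'\in\cK$,
\begin{equation}\label{lem}
(JJ'J')_J\;\ge\;q_{J'}\cdot J\;>\;0 .
\end{equation}
\end{lemma}

\begin{proof}
Positivity follows from \eqref{pos}. For the first inequality, continuity allows us to take $J$ and $J'$ generic. The segment from $J$ to $J'$ then crosses finitely many walls, one at a time. Since $\beta$ is a linear function on the segment, each of these walls has $\beta\cdot J>0$. By \eqref{flop}, each crossing lowers the number $JJ'J'$ by $N(\beta\cdot J)(\beta\cdot J')^2\ge0$. Its initial value is $(JJ'J')_J$, and its final value is $(JJ'J')_{J'}=q_{J'}\cdot J$.
\end{proof}

\subsection{The lower bound}

Let $J\ne J_0$ be the K\"ahler classes at $p$ and $p_0$. By \eqref{mass}, the ratio in \eqref{main} is
\begin{equation}
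R=q_J\cdot J_0 .
\end{equation}
We bound $d$ by the length of a segment. Put
\begin{equation}
D=\frac{J_0}{R}-J,\qquad J_x=J+xD,\qquad U(x)=1-V(J_x),\qquad 0\le x\le1 .
\end{equation}
The segment lies in $\cK$ by convexity, and it projects to a path from $p$ to $p_0$. Because $q_J\cdot D=0$, we have $U(0)=U'(0)=0$. Strict concavity of $W$ then gives $U>0$ and $U'>0$ for $x>0$. At the far end, $U(1)=1-R^{-3}$. In particular $R>1$.

Apply the Lemma to the pair $(J_x,J)$. The right side of the inequality is $q_J\cdot J_x=1$. On the left we substitute $J=J_x-xD$ and use $V'=3(J_x^2D)_{J_x}$ and $V''=6(J_xD^2)_{J_x}$. The result is
\begin{equation}
V-\frac23\,xV'+\frac16\,x^2V''\ge1,\qquad\text{that is,}\qquad x^2U''\le4xU'-6U .
\end{equation}
Multiplying by $U/x^2$ and completing the square,
\begin{equation}\label{key}
UU''\le\frac23\,U'^2-\frac23\Big(U'-\frac{3U}{x}\Big)^2\le\frac23\,U'^2 .
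\end{equation}
We insert this into \eqref{speed}:
\begin{equation}
\Big(\frac{ds}{dx}\Big)^2=\frac{U'^2}{3(1-U)^2}+\frac{U''}{2(1-U)}
\le\frac{U'^2}{3(1-U)^2}+\frac{U'^2}{3U(1-U)}=\frac{U'^2}{3U(1-U)^2}.
\end{equation}
Since $U$ is increasing, it follows that
\begin{equation}
d\le\frac1{\sqrt3}\int_0^{1-R^{-3}}\frac{dU}{\sqrt U\,(1-U)}=\frac2{\sqrt3}\,\operatorname{artanh}\sqrt{1-R^{-3}} .
\end{equation}
This is equivalent to $R^3\ge\cosh^2(\sqrt3\,d/2)$, the lower bound in \eqref{main}.

\subsection{The upper bound}

Now fix $J_0$ and regard $R=q_J\cdot J_0$ as a $C^1$ function of $J\in\hM$. Write $J_0=RJ+n$, so that $n$ is tangent to $\hM$ at $J$. The derivative of $R$ along a tangent vector $\delta$ is
\begin{equation}
2(J\delta J_0)_J=2(J\delta n)_J=-\frac23\,g(\delta,n).
\end{equation}
Hence
\begin{equation}\label{grad}
|\nabla R|^2=\frac49\,g(n,n)=\frac43\,(R^2-S),\qquad S=(JJ_0J_0)_J .
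\end{equation}
To bound $S$ we use the Lemma, then the reverse Cauchy-Schwarz inequality for the Lorentzian form (c) at $J_0$, and then the Lemma with the points exchanged:
\begin{equation}
S^2\ge(q_{J_0}\cdot J)^2\ge(J_0JJ)_{J_0}\ge q_J\cdot J_0=R .
\end{equation}
As $S>0$, we obtain $|\nabla R|^2\le\frac43R^2(1-R^{-3/2})$.

Define $\theta\ge0$ by $R=\cosh^{4/3}\theta$. Away from $p_0$ we have $\theta>0$, and the last inequality becomes $|\nabla\theta|\le\sqrt3/2$. The function $\theta$ is continuous and vanishes at $p_0$. Integrating along any path from $p_0$ to $p$ therefore gives $\theta\le\sqrt3\,d/2$, which is the upper bound in \eqref{main}.

\subsection{Sharpness}\label{sharp}

Take the smooth Weierstrass fibration over $\mathbb P^2$, with section $\sigma$ and base hyperplane class $H$. Its K\"ahler classes and volume are
\begin{equation}
J=\frac{a-b}{3}\,(\sigma+3H)+bH,\qquad V=\frac{a^3-b^3}{3},\qquad a>b>0 .
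\end{equation}
There are no flops. The section shrinks at $b=0$, and $b\to a$ is the F-theory limit. On $\hM$ set $a^3=3\cosh^2\vartheta$ and $b^3=3\sinh^2\vartheta$. With $z=b/a$, equation \eqref{speed} gives
\begin{equation}
ds=\frac{\sqrt{3z}\;dz}{1-z^3}=\frac2{\sqrt3}\,d\vartheta .
\end{equation}
The moduli space is one-dimensional, so $\sqrt3\,d/2=|\vartheta-\vartheta_0|$. The mass ratio is
\begin{equation}
R=\frac{a^2a_0-b^2b_0}{3}=\cosh^{4/3}\vartheta\,\cosh^{2/3}\vartheta_0-\sinh^{4/3}\vartheta\,\sinh^{2/3}\vartheta_0 .
\end{equation}
At any fixed $d$, the lower bound in \eqref{main} is saturated as $\vartheta\to0$, and the upper bound as $\vartheta_0\to0$. This completes the proof of Theorem \ref{T1}. \qed

\subsection{Integral charges}

The class $q_J$ need not be proportional to an integral charge, so the Corollary requires one more step. We may assume $p\ne p_0$. By (c), the map $J'\mapsto q_{J'}$ has invertible derivative, so its image is open. The function $q\mapsto(q\cdot J)/(q\cdot J_0)$ has no local minimum, because $J$ and $J_0$ are linearly independent. There is therefore a nonempty open set of $J'$ for which
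\begin{equation}
\frac{m_{q_{J'}}(p)}{m_{q_{J'}}(p_0)}<\frac1R\le\cosh^{-2/3}\Big(\frac{\sqrt3}2d\Big)\le2^{2/3}e^{-d/\sqrt3}.
\end{equation}
This set contains a rational K\"ahler class of some phase, and a multiple of that class is very ample. Its square satisfies \eqref{RDC}. \qed

No other choice of charge in $\cC$ gives a smaller universal $d_*$. In the example of \S\ref{sharp}, $\cC$ has two generators, with masses proportional to $a$ and $a-b$. As $p$ approaches $b=0$, the first has the smaller ratio $m_q(p)/m_q(p_0)$, and that ratio tends to $\cosh^{-2/3}(\sqrt3\,d/2)$.

\section{M-theory and the Cone Conjecture}\label{CONE}

\subsection{From relative to absolute bounds}

We first prove Theorem \ref{T2}, which does not use the cone conjecture. Given $p\in\cM$, choose a representative $J$ with $q_J=\sum_{q\in\cT}a_q\,q$ and $a_q\ge0$. Masses of charges in $\cC$ are positive and add linearly, so
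\begin{equation}
\min_{q\in\cT}\frac{m_q(p)}{m_q(p_0)}\le\frac{\sum_q a_q\,m_q(p)}{\sum_q a_q\,m_q(p_0)}=\frac1R\le\cosh^{-2/3}\Big(\frac{\sqrt3}2\,d(p,p_0)\Big).
\end{equation}
Together with $m_q(p_0)\le\mu(p_0)\Mpl$ and $d(p,p_0)\ge\|p-p_0\|$, this gives \eqref{abs}.

Now take any two points $p,p'$. By the triangle inequality, one of them lies at distance at least $\|p-p'\|/2$ from $p_0$. Hence
\begin{equation}
\min\{m(p),m(p')\}\le2^{2/3}\mu(p_0)\,\Mpl\exp\Big(-\frac{\|p-p'\|}{2\sqrt3}\Big),
\end{equation}
where $m$ is the scale of the lightest tower in $\cT$. The left side does not depend on $p_0$, so we may replace $\mu(p_0)$ by $\mu$. This is Conjecture 2. In the same way \eqref{abs} gives $m(p)\le\mu\Mpl$ everywhere, which is the claim about Conjecture 1. \qed

If the effective cone of $X$ is rational polyhedral, integral generators of $\cC$ already form a complete set. We turn next to the general case.

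\subsection{Constructing a complete set}

We use the Kawamata-Morrison cone conjecture \cite{Morrison,Kawamata} in the following form.
\begin{enumerate}
\item[(i)] There are finitely many phases up to the action of $\Gamma$.
\item[(ii)] In each phase, the cone of effective nef divisors is the union of the images of one rational polyhedral subcone under automorphisms.
\end{enumerate}
Every point of $\cM$ then has a representative in one of finitely many cones $\Pi_a$. Each $\Pi_a$ is generated by finitely many effective divisors that are nef in a single phase $X_a$. By log abundance for threefolds \cite{KMM}, an effective nef divisor on $X_a$ has a basepoint-free multiple. We take the generators to be basepoint free.

Let $\{D_k\}$ be the generators of all the $\Pi_a$. Let $\cT$ be the set of nonzero products $D_iD_j$, computed on $X_a$, of two generators of the same $\Pi_a$, with $i=j$ allowed. If $J=\sum_it_iD_i\in\Pi_a$ with $t_i\ge0$, then $q_J=\sum_{i,j}t_it_j\,D_iD_j$. So $\cT$ is complete. The pairings $q\cdot D_k$ are nonnegative integers, and we define
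\begin{equation}\label{kdef}
\kappa=\max_{q\in\cT,\;k}\;q\cdot D_k .
\end{equation}

We will use two further properties of $V$. First, it is the restriction to $\cK$ of the volume function of divisors. That function is continuous on all of $H^2(X,\mathbb R)$ and is positive exactly in the interior of the effective cone \cite{Laz}. Second, letting $J'$ tend to $D\in\overline\cK$ in the Lemma shows that
\begin{equation}\label{convex}
\frac{d^2}{dt^2}\,V(J+tD)\ge0\qquad\text{for } J\in\cK,\ D\in\overline\cK,\ t\ge0 .
\end{equation}

To prove \eqref{kappa}, choose $D_iD_j\in\cT$ and $D_k$ that attain the maximum in \eqref{kdef}, and put $L=D_i+D_j+D_k$. By \eqref{convex}, $V(A+D_k)\ge3\,q_A\cdot D_k$ for all $A\in\cK$. Letting $A$ tend to $D_i+D_j$ within the K\"ahler cone of $X_a$, we find
\begin{equation}
V(L)\ge3\,(D_i+D_j)^2\cdot D_k\ge6\kappa .
\end{equation}
On the other hand, $q\cdot L\le3\kappa$ for every $q\in\cT$. Letting $p_0$ approach the ray of $L$ in \eqref{mass} gives
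\begin{equation}
\mu\le(12\pi^2)^{1/3}\,\frac{3\kappa}{(6\kappa)^{1/3}}=3\,(2\pi^2\kappa^2)^{1/3}.
\end{equation}
The numbers of moduli, generators and phases have all dropped out.

\subsection{Towers that become light at infinite distance}

Conjecture 1 allows only towers that satisfy the Distance Conjecture in some limit. Call $q\in\cT$ \emph{asymptotic} if $q\cdot D_k=0$ for some $k$. We claim that every asymptotic charge gives such a tower.

Take a K\"ahler class $J\in\hM$ and follow the ray $J+tD_k$. Along it $V'(0)=3\,q_J\cdot D_k>0$ and $V''\ge0$, so $V$ increases without bound. By \eqref{speed}, $ds\le d\log V/\sqrt3$. Since $m_q\propto V^{-1/3}$ on the ray,
\begin{equation}
m_q(t)\le m_q(0)\,e^{-s(t)/\sqrt3},
\end{equation}
and the arc length $s(t)$ is at least the geodesic distance from the starting point.

It remains to see that this distance diverges. The divisor $D_k$ is annihilated by a nonzero element of $\cC$, so it lies on the boundary of the effective cone. Therefore $V(J+tD_k)/t^3\to0$, and
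\begin{equation}
\frac{q_J\cdot(J+tD_k)}{V(J+tD_k)^{1/3}}\longrightarrow\infty .
\end{equation}
The upper bound in \eqref{main} now forces $d\to\infty$. This proves the claim.

Suppose now that $\cM$ has infinite diameter. For $J=\sum_it_iD_i\in\Pi_a$ with $V(J)=1$, put $\tau=\sum_it_i$. By \eqref{kdef} and integrality,
\begin{equation}\label{tau}
1\le\kappa\tau^3,\qquad q\cdot J\le\kappa\tau\ \text{ for all } q\in\cT,\qquad q\cdot J\ge\tau\ \text{ if $q$ is not asymptotic}.
\end{equation}
If no charge in $\cT$ were asymptotic, every mass in $\cT$ would be at least $(12\pi^2/\kappa)^{1/3}\Mpl$ on every $\Pi_a$. Then \eqref{abs} would bound the diameter of $\cM$. So $\cT$ contains an asymptotic charge $f$.

At any point, Theorem \ref{T2} supplies $q\in\cT$ with $m_q\le\mu\Mpl$. Either $q$ is asymptotic, or \eqref{tau} gives $m_f\le\kappa\,m_q$. In both cases an asymptotic tower has mass scale at most $\kappa\mu\Mpl$. This completes the proof of Theorem \ref{T3}. \qed

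\section{M-theory on Specific Threefolds}\label{EX}

To apply Theorem \ref{T2}, one needs only a complete set and its masses at one point. No geodesic has to be found, and none of the following examples assumes the cone conjecture. In the first two we use coordinates $(u,v)$ and the prepotential $\cF=V/6$, so that $q_J\propto(\cF_u,\cF_v)$.

\paragraph{The symmetric flop.} For $v\ge0$ the prepotential is $\cF=\frac13u^3+2u^2v$, and the second phase follows from $(u,v)\to(u+4v,-v)$ \cite{AHR,R}. In the first phase,
\begin{equation}
q_J\propto(u+4v,\,2u)=\Big(\frac u2+4v\Big)(1,0)+\frac u2\,(1,4).
\end{equation}
The symmetry exchanges $(1,0)$ and $(1,4)$, so these two charges form a complete set even before dividing by $\Gamma$. Each becomes light at one end of $\hM$. At $v=0$ both have mass $(6\pi^2)^{1/3}\Mpl$, which reproduces the value of $c_1$ in \cite{R}. The lighter tower decays exactly as $e^{-d/\sqrt3}$ away from the flop, so the rate in \eqref{abs} cannot be increased.

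\paragraph{The Greene-Morrison-Strominger-Vafa (GMSV) geometry.} The prepotential of \cite{AHR,R} can be written as
\begin{equation}
\cF=\begin{cases}\frac56u^3+2u^2v, & v\ge0,\\[2pt] \frac89(u+v)^3-\frac1{18}(u+4v)^3, & -u/4<v\le0 .\end{cases}
\end{equation}
In the first phase $\cF_v=2u^2$ and $\cF_u-\cF_v=\frac12u^2+4uv$. In the second, $\cF_v=2u^2-8v^2$ and $\cF_u-\cF_v=\frac12(u+4v)^2$. Thus $\cF_u\ge\cF_v\ge0$ everywhere. The charges $(1,0)$ and $(1,1)$, which are the limiting directions of $q_J$, therefore form a complete set. At the flop both have mass $(12\pi^2/5)^{1/3}\Mpl$. This bound on the lightest tower is below the value $(16\pi^2/3)^{1/3}\Mpl$ in \cite{R}, because it includes the tower $(1,1)$, which never becomes massless.

\paragraph{The tetraquadric.} A generic hypersurface of degree $(2,2,2,2)$ in $(\mathbb P^1)^4$ has infinitely many chambers. Its nef cone is generated by the four hyperplane classes $H_i$ and is a fundamental domain for $\Gamma$ \cite{CO}. We have $H_i^2=0$, and $H_iH_jH_k=2$ for distinct indices. The six genus-one fibers $H_iH_j$ form a complete set, and all are asymptotic. At $J_0=\sum_iH_i$ we have $V=48$ and $H_iH_j\cdot J_0=4$. Conjecture 1 thus holds with $c_1=(16\pi^2)^{1/3}<2\pi$.

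\paragraph{Elliptic fibrations over del Pezzo surfaces.} Let $X$ be a generic Weierstrass model over $B=dP_k$, with $0\le k\le8$. Its divisor classes are spanned by the section $\sigma$ and by pullbacks from $B$. Let $f$ be the fiber and let $E=\sigma-K_B$, which is nef and satisfies $E\sigma=0$. Any curve class $q$ with image $n$ in $B$ can be written as
\begin{equation}
q=(q\cdot\sigma)\,f+En ,
\end{equation}
as one checks by pairing with $\sigma$ and with pullbacks. If $q\in\cC$, then $q\cdot\sigma\ge0$ and $n$ is nef.

The nef cone of $B$ is generated by finitely many conic classes and pullbacks of lines in $\mathbb P^2$, for which $-K_B\cdot n=2$ and $3$ respectively. So $f$ and the corresponding classes $En$ form a complete set. We did not need to know the flopped phases. Letting $J_0\to E$, we have $V=9-k$, $f\cdot E=1$ and $En\cdot E=-K_B\cdot n\le3$.

\medskip
The resulting constants are as follows, with $\lambda=1/\sqrt3$ in every case.
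\begin{center}
\begin{tabular}{lccc}
\hline
Geometry & $h^{1,1}$ & Upper bound on $\mu$ & $c_2$\\
\hline
Symmetric flop & $2$ & $(6\pi^2)^{1/3}\approx3.9$ & $6.2$\\
GMSV & $2$ & $(12\pi^2/5)^{1/3}\approx2.9$ & $4.6$\\
Tetraquadric & $4$ & $(16\pi^2)^{1/3}\approx5.4$ & $8.6$\\
Elliptic over $dP_k$ & $k+2$ & $3\,\big(12\pi^2/(9-k)\big)^{1/3}$ & $23.4\,(9-k)^{-1/3}$\\
\hline
\end{tabular}
\end{center}

\section{Discussion}\label{DISC}

We have shown that distance in a five-dimensional vector multiplet moduli space controls BPS masses at every separation. Between any two points, some tower decays at rate $1/\sqrt3$ after a delay of less than one Planck unit, whatever the threefold. When finitely many towers generate the attractor charges up to duality, this becomes an absolute bound of the form proposed in \cite{R}.

One consequence is an explicit bound on field ranges. If no tower lies below a scale $\Lambda$ at either $p$ or $p'$, then \eqref{abs} and the triangle inequality give
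\begin{equation}
\|p-p'\|\le\frac4{\sqrt3}\operatorname{arccosh}\Big[\Big(\frac{\mu\Mpl}{\Lambda}\Big)^{3/2}\Big]\le2\sqrt3\,\log\frac{\mu\Mpl}{\Lambda}+2d_* .
\end{equation}
Logarithmic bounds of this type have been argued for using the species scale \cite{vdHVW}. Here both the slope and the additive constant are derived.

The inequalities \eqref{main} use only the properties (a)--(c), so they do not depend on a geometric origin. For a single cubic prepotential, the first inequality of the Lemma is an equality. Moreover, each connected component of the cone on which (c) holds is convex \cite{CKLW}. So \eqref{main} holds on the scalar manifold of any two-derivative $\mathcal N=1$ supergravity with vector multiplets in five dimensions.

Several things remain unproved. We have assumed, as in \cite{R}, that M2-branes on multiples of a movable curve form a tower. The cone conjecture is open in general; without it, our proof of \eqref{abs} applies to any region covered by finitely many cones $\Pi_a$. The constants in \eqref{main} and \eqref{RDC} are universal, but $c_1$ and $c_2$ depend on the threefold through $\kappa$, and we have not shown that they are bounded across the landscape.

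Finally, we have not treated hypermultiplets or scalar potentials, and the argument does not extend directly to four dimensions. There the prepotential is not piecewise cubic, and finite geodesics have been found whose length grows logarithmically with topological data \cite{Klaewer}. It would be interesting to know whether the growth of the central charge away from an attractor point obeys an analog of \eqref{main} in that setting.

\end{document}
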